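\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{\Large\bf On the Algebraic Structure of Second Order Symmetric
Tensor Fields Where the Segre Type Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraic classification of second order symmetric tensors in Lorentz
signature is extended from a single point to analytic tensor fields, in every
dimension and without assuming that the Segre type is constant. Nine types are
found, four of which are the familiar ones, and canonical forms with complete
invariants are given. The forms hold locally, in frames which may have poles,
along every analytic curve, outside a set of codimension two, and everywhere
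after blowing up. A spacelike eigenvector field is shown to exist in dimension
five or more, but not in dimension four. Along curves the classification with
respect to frames without poles is also obtained.
\end{abstract}

\section{Introduction}

In general relativity the Ricci tensor and the energy-momentum tensor are
classified at each point by their Segre types. Up to degeneracies there are
four of these, and each has a canonical form in an orthonormal or null
frame~\cite{HE}. The same is true in five~\cite{SRT1} and in
higher~\cite{SRT2} dimensions. For arbitrary signature the answer is contained
in the classical theory of pairs of quadratic forms~\cite{LR}.

Hall, Rebou\c{c}as, Santos and Teixeira~\cite{HRST} gave a short derivation of
the 5-dimensional result. They showed that a symmetric tensor has a spacelike
eigenvector, and then applied the 4-dimensional classification to its
orthogonal complement. Like the results just quoted, their theorem concerns one
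tangent space. The tensors of interest are fields, however, and the type of a
field may change from point to point.

Earlier work on fields runs in three directions. The first deals with regions
of constant type~\cite{HR}, whose union is open and dense in a
space-time~\cite{SV}. The second studies which types can be limits or
perturbations of which others~\cite{PRT,MV}. Related to it is the study of
operators in spaces with one negative square, where square root and cube root
branching of an eigenvalue is known to occur~\cite{SWW}. The third gives
canonical forms through the points of degeneracy, but for a positive definite
metric. Rellich~\cite{Rellich} proved that a symmetric matrix depending
analytically on one parameter is analytically diagonalizable. Kurdyka and
Paunescu~\cite{KP} extended this to several parameters after blowing up, and
Parusi\'nski and Rond~\cite{PR2} showed that a normal crossing discriminant
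suffices. As far as we know, no Lorentzian counterpart of these three theorems
has been given.

In this work we supply one. We find that an analytic field splits into a
diagonal spacelike part and a part of dimension at most four, and that there
are exactly nine types (theorem~\ref{main}). For constant fields only four of
them survive, and the classifications of~\cite{SRT1,SRT2,HRST} are recovered.
The eigenvector lemma of~\cite{HRST}, which at a point holds from dimension
four onwards, turns out to hold for fields precisely from dimension five
onwards. We prove the sharp version of this in every signature
(lemma~\ref{eigen}). In contrast with the definite case, the canonical frame may
be forced to have poles, and along curves we determine the further invariants
which these poles carry (theorem~\ref{regular}). The description of a
self-adjoint operator by trace forms, on which we rely, is taken from the
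theory over abstract fields of Milnor~\cite{Milnor} and
Waterhouse~\cite{Waterhouse}.

\section{Prerequisites}

In this section we fix the notation and collect the algebraic facts needed
later. The signature is arbitrary for the moment.

Let $M$ be a real analytic manifold of dimension $d$, carrying an analytic
vector bundle of rank $n\geq2$ with an analytic metric $g$. Let $T$ be an
analytic second order symmetric tensor on this bundle, also regarded as a
self-adjoint operator. For a space-time one takes the tangent bundle, and for a
world-line its pull-back to an interval, so that $d=1$.

Take coordinates $s_1,\dots,s_d$ centred at $p\in M$. Let $\cO$ be the ring of
germs of real analytic functions at $p$, and $K$ its field of fractions. For
some $0\leq r\leq d$ put
\[
\sigma=s_1\cdots s_r\,,\qquad \Sigma=\{\sigma=0\}\,,\qquad A=\cO[1/\sigma]\,.
\]
Both $\cO$ and $A$ are unique factorization domains. An analytic orthonormal
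frame identifies the vector fields having at most poles along $\Sigma$ with
$V=A^n$. A basis of $V$ will be called a \emph{meromorphic} frame, and a basis
of $\cO^n$ a \emph{regular} frame.

The $2^r$ local components of the complement of $\Sigma$ are the
\emph{orthants}. A \emph{signed monomial} is plus or minus a product, possibly
empty, of distinct members of $\{s_1,\dots,s_r\}$. Every unit of $A$ is a
square times a unique signed monomial. A signed monomial is determined by its
signs on the orthants, and if it is not constant it is negative on exactly half
of them.

We use two published results. The first is the Abhyankar--Jung theorem
(see~\cite{PR1}), and the second is resolution of
singularities~\cite{Hironaka,BM}.

\begin{theorem}\label{known}
\begin{enumerate}
\item If $P\in\cO[z]$ is monic and its discriminant is a unit of $A$, then for
some $e$ the roots of $P$ are complex convergent power series in
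$\xi_1,\dots,\xi_r,s_{r+1},\dots,s_d$, where $\xi_j^e=s_j$.
\item If $0\neq F\in\cO$, there are a neighbourhood $U$ of $p$ and a proper
surjection $\varphi:\widetilde U\to U$, composed of blow-ups with smooth
centres, such that near each point of $\widetilde U$ the function
$F\circ\varphi$ is, in suitable coordinates, a monomial times a non-vanishing
analytic function.
\end{enumerate}
\end{theorem}

The first part has the following real form, in which $\xi^I$ denotes the
monomial with multi-index $I$.

\begin{lemma}\label{rings}
Let $P\in\cO[z]$ be monic and irreducible, with discriminant a unit of $A$, and
let $B=A[z]/(P)$. Then there are variables with $\xi_j^e=\pm s_j$ and a
subgroup $\Gamma$ of $(\Z/e\Z)^r$ such that
\[
B\cong\bigoplus_{I\in\Gamma}(A+iA)\,\xi^I\quad\mbox{(complex case)}
\quad\mbox{or}\quad
B\cong\bigoplus_{I\in\Gamma}A\,\xi^I\quad\mbox{(real case)},
\]
with $z$ corresponding to a power series. Every unit of $B$ is a square times
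an element $\pm\xi^J$ of $B$.
\end{lemma}

\noindent{\bf Proof}\ \
Let $\widetilde A$ be the ring of series in theorem~\ref{known}, with $\sigma$
inverted. It is free over $A$ with basis $\xi^I,i\xi^I$ $(0\leq I_j<e)$. Its
Galois group $G$ is generated by conjugation of the coefficients and by the
group $G_0$ of substitutions $\xi_j\mapsto\zeta_j\xi_j$ with $\zeta_j^e=1$. Let
$\lambda\in\widetilde A$ be a root of $P$ and $S\subset G$ its stabilizer. An
element of $\widetilde A$ fixed by $S$ lies in $K(\lambda)$ and is integral
over $A$, so its product with the discriminant of $P$ lies in $A[\lambda]$.
Hence $B\cong A[\lambda]$ is the ring of invariants of $S$.

The invariants of $S_0=S\cap G_0$ are spanned over $A+iA$ by the $\xi^I$ with
$I$ in the annihilator $\Gamma$ of $S_0$. If $S=S_0$ we have the complex case.
Otherwise $S$ is generated by $S_0$ and an element $h$ which conjugates
coefficients and sends $\xi_j$ to some $\zeta_j\xi_j$. Replace $\xi_j$ by
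$\zeta_j^{1/2}\xi_j$. The new variables are fixed by $h$ and satisfy
$\xi_j^e=\pm s_j$, and we have the real case.

A unit of $B$ has the form $\xi^Ju$, where $u$ is a power series with
$u(0)\neq0$. Its lowest term is $S_0$-invariant, so $\xi^J$ and $u$ both lie in
$B$. A square root of $\pm u$ is determined by its constant term and is
therefore $S_0$-invariant. In the real case it has real coefficients for one
choice of the sign. Thus $u$ or $-u$ is a square in $B$. \hfill$\Box$

\medskip
Let $\chi$ be the characteristic polynomial of $T$, and let $\Delta\neq0$ be
the discriminant of the product of its distinct irreducible factors. We call
$p$ \emph{admissible} if the coordinates and $r$ can be chosen so that
\begin{enumerate}
\item[(i)] $\Delta$ is a unit of $A$;
\item[(ii)] $V$ is an orthogonal direct sum of cyclic submodules, that is, of
invariant submodules with bases of the form
${\bf v},T{\bf v},\dots,T^{j-1}{\bf v}$.
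\end{enumerate}
The next lemma shows how mild this requirement is.

\begin{lemma}\label{adm}
\begin{enumerate}
\item If $d=1$, every point is admissible, with $\sigma=s_1$.
\item Every point has a neighbourhood $U$ whose points are all admissible, with
$r\leq1$, outside an analytic subset of codimension at least two.
\item For $U$ small there is a composition of blow-ups
$\varphi:\widetilde U\to U$ such that every point of $\widetilde U$ is
admissible for the pull-back of $T$.
\item If $\chi$ has no repeated factor, then (i) implies (ii).
\end{enumerate}
\end{lemma}

\noindent{\bf Proof}\ \
We work first over $K$. The primary components of $T$ are mutually orthogonal.
On a component with minimal polynomial $P^j$ the symmetric form
$g(P(T)^{j-1}\cdot,\cdot)$ is not zero, so
$g(P(T)^{j-1}{\bf v},{\bf v})\neq0$ for some ${\bf v}$, which we may take in
$\cO^n$. Every non-zero invariant subspace of $K[T]{\bf v}$ contains
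$P(T)^{j-1}{\bf v}$. Hence the radical of $g$ on $K[T]{\bf v}$ is zero, and this
subspace splits off. By induction $K^n$ is an orthogonal sum of cyclic
subspaces.

Let $F\in\cO$ be $\Delta$ times the determinant of the resulting basis of
$K^n$. If $\varphi$ is an analytic map into a small $U$, and $F\circ\varphi$ is
a monomial times a non-vanishing function near some point, then so are both its
factors. That point is then admissible for the pull-back of $T$. This gives
part~1 and, by theorem~\ref{known}, part~3. For part~2 let $F_0$ be the product
of the distinct irreducible factors of $F$. The set $\{F_0=0,\ dF_0=0\}$ has
codimension at least two. Outside it $F$ is locally a power of one coordinate
times a non-vanishing function.

For part~4 we use the notation of the previous proof. By (i), $\widetilde A^n$
is the orthogonal sum of $n$ eigenmodules of rank one, and these are free since
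$\widetilde A$ has unique factorization. Let ${\bf v}$ generate the one
belonging to $\lambda$. Then $g({\bf v},{\bf v})$ is a unit, and after doubling
$e$ we may normalize it to $1$. The group $S$ now acts on ${\bf v}$ by signs.
Every character of $S_0$ is afforded by a monomial in $\xi$. So, multiplying
${\bf v}$ by a monomial and possibly by $i$, we make it $S$-invariant. Add up its
conjugates over $G/S$, and then add over the irreducible factors of $\chi$. The
result lies in $V$ and is a sum of generators of all the eigenmodules. It is a
cyclic vector for $V$, because the Vandermonde determinant of the eigenvalues
is a unit. \hfill$\Box$

\section{The Algebraic Classification}

From now on $p$ is admissible and $\sigma$ is fixed accordingly. By (i),
distinct irreducible factors of $\chi$ generate the unit ideal of $A[z]$. The
decomposition (ii) can therefore be refined into an orthogonal sum of
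\emph{blocks}
\[
W=A[T]{\bf v}\cong A[z]/(P^j)\,,\qquad P\in\cO[z]\ \mbox{monic and irreducible}.
\]
The Gram determinant of a block is a unit of $A$. So the \emph{index} of the
block, that is, the number of minus signs in its signature, is constant on each
orthant.

If $j=1$ we identify $W$ with the ring $B$ of lemma~\ref{rings}. Then $T$ is
multiplication by a root $\lambda$ of $P$. Let $\tau:B\to A$ be the trace
divided by $\deg P$; it takes the real part of the coefficient of $\xi^0$. The
form $\tau(fh)$ has unit determinant, and
$g(f{\bf v},h{\bf v})=g(fh{\bf v},{\bf v})$. It follows that
\begin{equation}\label{trace}
g(f,h)=\tau(\omega fh)\qquad(f,h\in B)
\end{equation}
for a unit $\omega$ of $B$. A change of ${\bf v}$ multiplies $\omega$ by the
square of an arbitrary unit, so we may take $\omega=\pm\xi^J$.

\begin{lemma}\label{eigen}
If the signature of $g$ has $q$ minus signs, then $T$ has at least $n-4q$
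orthonormal spacelike eigenvector fields in $V$, with analytic eigenvalues. For
$n\geq4q$ this number cannot be increased, even when $d=1$. In particular, in
Lorentz signature there is always such a field if $n\geq5$, whereas for $n=4$
there need be no eigenvector field in $V$ at all.
\end{lemma}

\noindent{\bf Proof}\ \
Let $W$ be a block of rank $D$. There are four possibilities.

(a) $j\geq2$. The metric vanishes on $P(T)^{\lceil j/2\rceil}W$. On every
orthant the index is thus at least $\lfloor j/2\rfloor\deg P\geq D/3$.

(b) $j=1$ and $B$ is complex. Multiplication by $i$ reverses the sign of
(\ref{trace}), so the index is $D/2$ on every orthant.

(c) $j=1$, $B$ is real and $D=|\Gamma|$ is even. An element of order two in
$\Gamma$ gives $\theta\in B$ whose square is a non-constant signed monomial
$\varepsilon$. Since $g(\theta f,\theta h)=\varepsilon\,g(f,h)$, the index is
$D/2$ on that half of the orthants where $\varepsilon<0$.

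(d) $j=1$, $B$ is real and $D$ is odd. Now $\xi^J$ differs from $\xi^{DJ}\in A$
by a square factor, so we may take $\omega$ to be a signed monomial $\kappa$.
The form (\ref{trace}) pairs $\xi^I$ only with $\xi^{-I}$. Hence $W$ is the
orthogonal sum of a line whose generator has squared norm $\kappa$ and of
$(D-1)/2$ planes spanned by null vectors. If $D\geq3$ the index is everywhere
at least $D/3$. If $D=1$ and $\kappa\neq1$, it is $1$ on at least half of the
orthants.

Thus the mean of the index over the orthants is at least $D/4$, unless $W$ is
spanned by a unit spacelike eigenvector field. The indices of the blocks add up
to $q$ on each orthant, so the other blocks have total rank at most $4q$.

For sharpness take $d=1$ and a constant null tetrad whose non-zero inner
products are $l_am^a=x_ax^a=y_ay^a=1$. Put
\begin{equation}\label{example}
T_{ab}=2\,x_{(a}l_{b)}+2s\,x_{(a}m_{b)}+2\,y_{(a}l_{b)}-2s\,y_{(a}m_{b)}\,.
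\end{equation}
Here $T{\bf x}={\bf l}+s{\bf m}$ and $T^2{\bf x}=2s{\bf x}$, while
$T{\bf y}={\bf l}-s{\bf m}$ and $T^2{\bf y}=-2s{\bf y}$. So
$\chi=(z^2-2s)(z^2+2s)$, which has no root in $K$. The orthogonal sum of $q$
copies of (\ref{example}) and the zero tensor on Euclidean $\R^{n-4q}$ attains
the bound. \hfill$\Box$

\medskip
Multiplied by a power of $\sigma$, these eigenvector fields become analytic and
remain spacelike off $\Sigma$.

The signature is Lorentzian in all that follows. Our frames consist of one of
the sets $\{{\bf t}\}$, $\{{\bf l},{\bf m}\}$, $\{{\bf l},{\bf m},{\bf x}\}$,
$\{{\bf l},{\bf m},{\bf x},{\bf y}\}$, completed by vectors ${\bf w}_i$. The
non-zero inner products are $-t_at^a=l_am^a=1$ and the squared norms of
${\bf x},{\bf y},{\bf w}_i$, which equal $1$. We write
\[
E_{ab}=\sum_i\lambda_i\,w_{ia}w_{ib}\,,\qquad
{\bf f}^{\pm}={\bf l}\pm\varepsilon\,{\bf m}\,,\qquad
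\alpha_\pm=\alpha\pm\beta\varepsilon\,.
\]

\begin{theorem}\label{main}
Let $g$ have signature $(-+\cdots+)$ and let $p$ be admissible. Then in some
meromorphic frame $T_{ab}-E_{ab}$ takes one of the following nine forms:
\begin{align*}
{\rm I}\quad & -\alpha\,t_at_b\,,\\
{\rm II}\quad & 2\alpha\,l_{(a}m_{b)}+\kappa\,l_al_b\,,\\
{\rm III}\quad & \alpha\,(2\,l_{(a}m_{b)}+x_ax_b)+2\,l_{(a}x_{b)}\,,\\
{\rm IV},\ {\rm V}\quad & 2\alpha\,l_{(a}m_{b)}+\kappa\,l_al_b+\gamma\,m_am_b\,,\\
{\rm VI}\quad & \alpha\,(2\,l_{(a}m_{b)}+x_ax_b)
   +\beta\,(2\nu\,x_{(a}l_{b)}+\mu\,m_am_b)
   +\gamma\,(2\mu\,x_{(a}m_{b)}+\nu\,l_al_b)\,,\\
{\rm VII}\quad & X_{ab}\equiv2\alpha\,l_{(a}m_{b)}
   +\beta\,(l_al_b+\varepsilon^2m_am_b)\,,\\
{\rm VIII}\quad & X_{ab}+\alpha_+x_ax_b+2\delta_+\,x_{(a}f^+_{b)}\,,\\
{\rm IX}\quad & X_{ab}+\alpha_+x_ax_b+2\delta_+\,x_{(a}f^+_{b)}
   +\alpha_-y_ay_b+2\delta_-\,y_{(a}f^-_{b)}\,.
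\end{align*}
The functions $\alpha,\beta,\gamma,\delta_\pm,\lambda_i$ are analytic, $\kappa$
is a signed monomial and $\varepsilon$ is a non-constant signed monomial.
Moreover:
\begin{itemize}
\item in {\rm IV} the function $-\kappa\gamma$, and in {\rm V} the function
$\varepsilon\kappa\gamma$, is the square of a unit of $A$;
\item in {\rm VI}, $\mu$ and $\nu$ are coprime signed monomials with sign $+$,
$\mu\nu\neq1$, and $\beta,\gamma$ are not both identically zero;
\item $\beta\not\equiv0$ in {\rm VII}, and each $\delta_\pm$ which appears is
not identically zero.
\end{itemize}
Two such forms are related by a Lorentz transformation with entries in $A$ if
and only if they have the same type and their coefficients agree up to the
following changes:
\begin{enumerate}
\item a permutation of the $\lambda_i$;
\item in {\rm IV} and {\rm V}, $(\kappa,\gamma)\to(\kappa',\kappa\gamma/\kappa')$,
where $\kappa'$ is the signed monomial for which $\gamma/\kappa'$ is a square;
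\item in {\rm VI}, the interchange of $(\mu,\beta)$ with $(\nu,\gamma)$;
\item in {\rm VIII} and {\rm IX}, a change of sign of $\delta_+$ or $\delta_-$;
\item in {\rm VII} and {\rm IX}, $\varepsilon\to-\varepsilon$, accompanied in
{\rm IX} by $\delta_+\leftrightarrow\delta_-$.
\end{enumerate}
All nine types occur when $n\geq4$.
\end{theorem}

\noindent{\bf Proof}\ \
We first find the blocks whose index never exceeds one, following the cases
(a)--(d) of lemma~\ref{eigen}.

In case (a) we must have $P=z-\alpha$ and $j=2$ or $3$. Put $N=T-\alpha$. The
Gram determinant shows that $\omega=g({\bf v},N^{j-1}{\bf v})$ is a unit, and by
rescaling ${\bf v}$ we make it a signed monomial $\kappa$. If $j=2$, add a
multiple of $N{\bf v}$ to ${\bf v}$ so as to make it null. Then
${\bf m}={\bf v}$ and ${\bf l}=N{\bf v}/\kappa$ give form II. If $j=3$, the
index is two wherever $\kappa<0$, so $\kappa=1$. Adding to ${\bf v}$ a multiple
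of $N{\bf v}$, and then one of $N^2{\bf v}$, we arrange that
$g({\bf v},N{\bf v})=g({\bf v},{\bf v})=0$. Then ${\bf m}={\bf v}$,
${\bf x}=N{\bf v}$ and ${\bf l}=N^2{\bf v}$ give form III.

In case (b) we have $D=2$, $B=A+iA$ and $\omega\in A$, so that $1\pm i$ is a
basis of null vectors. In case (c) we have $D=2$ and $B=A+A\theta$ with
$\theta^2=\varepsilon$. Here $\omega$ may be taken to be $\kappa_0\theta$ or
$\kappa_0$, with $\kappa_0$ a signed monomial. If $\omega=\kappa_0\theta$, then
$1,\theta$ is a basis of null vectors. In both of these situations $W$ has a
null frame ${\bf l},{\bf m}$, in which
\[
T_{ab}=2\alpha\,l_{(a}m_{b)}+\kappa\,l_al_b+\gamma\,m_am_b\,,\qquad
P=(z-\alpha)^2-\kappa\gamma\,,
\]
for some $\alpha,\kappa,\gamma\in A$. Thus $\alpha$ and $\kappa\gamma$ are
analytic, and $\kappa\gamma$ is a unit of $A$ which is a square times $-1$ or
$\varepsilon$, respectively. A boost of ${\bf l},{\bf m}$ makes $\kappa$ a
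signed monomial. We obtain forms IV and V, apart from the analyticity of
$\gamma$, which is proved below.

If instead $\omega=\kappa_0$, the metric is
${\rm diag}(\kappa_0,\kappa_0\varepsilon)$. Then $\kappa_0$ must be positive
wherever $\varepsilon$ is, so it equals $1$ or $\varepsilon$. Both are squares
in $B$, and we may take $\omega=1$. Write
$\lambda=\alpha_++\sqrt2\,\delta_+\theta$, where $\alpha_+$ and
$\delta_+\not\equiv0$ are analytic because $\lambda$ is a power series. The
orthogonal basis ${\bf x}=1$, ${\bf f}^+=\sqrt2\,\theta$ has squared norms $1$
and $2\varepsilon$, and
\begin{equation}\label{half}
T{\bf x}=\alpha_+{\bf x}+\delta_+{\bf f}^+\,,\qquad
T{\bf f}^+=\alpha_+{\bf f}^++2\varepsilon\delta_+{\bf x}\,.
\end{equation}

In case (d) either $D=1$, or $D=3$ and $\omega=1$. A block with $D=1$
contributes to $E_{ab}$ if $\kappa=1$ and gives form I if $\kappa=-1$. If
$\kappa=\varepsilon$ is not constant, it is spanned by a vector with
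\begin{equation}\label{line}
g({\bf f}^+,{\bf f}^+)=2\varepsilon\,,\qquad T{\bf f}^+=\alpha_+{\bf f}^+\,.
\end{equation}
If $D=3$, the two non-zero elements of $\Gamma$ correspond to the real cube
roots $\theta=(\mu\nu^2)^{1/3}$ and $\theta'=(\mu^2\nu)^{1/3}$, with $\mu,\nu$
as in the statement. Then $\lambda=\alpha+\beta\theta+\gamma\theta'$ with
analytic coefficients, and
\[
\theta^2=\nu\theta'\,,\qquad\theta'^2=\mu\theta\,,\qquad\theta\theta'=\mu\nu\,.
\]
So ${\bf x}=1$, ${\bf l}=\theta/\nu$, ${\bf m}=\theta'/\mu$ is a null triad.
Multiplication by $\theta$ sends $({\bf x},{\bf l},{\bf m})$ to
$(\nu{\bf l},\mu{\bf m},\nu{\bf x})$, and multiplication by $\theta'$ sends it
to $(\mu{\bf m},\mu{\bf x},\nu{\bf l})$. This is form VI.

We now assemble the blocks. Those of forms I--VI have index one on every
orthant. Those of forms (\ref{half}) and (\ref{line}) have index one where
$\varepsilon<0$ and zero elsewhere. The indices add up to one on each orthant.
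Hence, besides $E_{ab}$, there is either a single block of one of the forms
I--VI, or a pair of blocks of the forms (\ref{half}) or (\ref{line}) whose
monomials are $\varepsilon$ and $-\varepsilon$. In the latter case denote the
data of the second block by ${\bf y},{\bf f}^-,\alpha_-,\delta_-$, and put
\[
{\bf l}=\frac{{\bf f}^++{\bf f}^-}{2}\,,\quad
{\bf m}=\frac{{\bf f}^+-{\bf f}^-}{2\varepsilon}\,,\quad
\alpha=\frac{\alpha_++\alpha_-}{2}\,,\quad
\beta=\frac{\alpha_+-\alpha_-}{2\varepsilon}\,.
\]
Then ${\bf l}$ and ${\bf m}$ are null, $l_am^a=1$ and
$X{\bf f}^\pm=\alpha_\pm{\bf f}^\pm$. According as none, one or both of the
blocks have rank two we obtain VII, VIII or IX. If $\beta\equiv0$ in VII, then
$T$ is a multiple of the identity on the plane of ${\bf l}$ and ${\bf m}$, and
has form I.

It remains to see that $\gamma$ in IV and V, and $\beta$ in VII--IX, have no
poles. Take a point $p'$ near $p$ at which $s_j$ is the only vanishing factor of
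$\sigma$, and restrict $T$ to the $s_j$-line through $p'$. Let $\lambda_0$ be an
eigenvalue of $T(p')$. Integrating the resolvent around $\lambda_0$ gives a
projection which is analytic in $s_j$ and self-adjoint for the complex bilinear
extension of $g$. Its range is a subbundle on which $g$ is non-degenerate, also
at $p'$. Therefore \emph{the Gram determinant of any meromorphic basis of this
subbundle has even order at $p'$.}

If $\gamma$ had a pole along $s_j=0$, then $s_j$ would divide $\kappa$ but not
$\kappa\gamma$. Choose $p'$ with $\kappa\gamma\neq0$ and let $\lambda_0$ be the
value there of $\alpha+\sqrt{\kappa\gamma}$. The subbundle is spanned by
$\kappa{\bf l}+\sqrt{\kappa\gamma}\,{\bf m}$ and some of the ${\bf w}_i$. The
Gram determinant is $2\kappa\sqrt{\kappa\gamma}$, of order one, which is a
contradiction. If $\beta$ had a pole along $s_j=0$, then $s_j$ would divide
$\varepsilon$, and we could choose $p'$ with $\alpha_+\neq\alpha_-$. The
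subbundle of $\lambda_0=\alpha_+(p')$ is spanned by ${\bf f}^+$, by ${\bf x}$ if
present, and by some of the ${\bf w}_i$. The Gram determinant is
$2\varepsilon$, again of order one. This proves the existence of the canonical
forms.

We turn to uniqueness. Each of the changes 1--5 is produced by permuting,
reversing or boosting frame vectors. Conversely, a Lorentz transformation
preserves $\chi$, the Jordan structure over $K$, and the index of each primary
component on each orthant. Types II and III are the only non-semisimple ones,
and they differ in the length of the Jordan chain. Among the others, the
non-linear irreducible factors of $\chi$ are as follows:
\begin{center}
\begin{tabular}{ll}
I, VII & none,\\
IV, V & $(z-\alpha)^2-\kappa\gamma$,\\
VI & one cubic,\\
VIII & $(z-\alpha_+)^2-2\varepsilon\delta_+^2$,\\
IX & $(z-\alpha_+)^2-2\varepsilon\delta_+^2$ \ and \
     $(z-\alpha_-)^2+2\varepsilon\delta_-^2$.
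\end{tabular}
\end{center}
Types IV and V differ in the square class of $\kappa\gamma$. In I--VI one
primary component has index one on all orthants. In VII--IX two components
share the orthants between them, and the two halves determine $\pm\varepsilon$.
So the type is invariant. The irreducible factors belonging to these components
then give $\alpha$ and, in VII--IX, the functions $\alpha_\pm$ and
$\delta_\pm^2$, up to change~5.

In II the nilpotent part $\kappa\,l_al_b$ determines $\kappa$. In IV and V the
plane of ${\bf l},{\bf m}$ is a primary component with just two null
directions, so its frame can only be rescaled or interchanged; this gives
change~2. In VI the cubic has just one root which is a real series in the
$s_j^{1/3}$, namely $\alpha+\beta\theta+\gamma\theta'$, and its expansion
determines the data up to change~3. In all cases the $\lambda_i$ are the
remaining roots of $\chi$.

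Finally, let $d=1$. Each of the nine forms, written in a constant frame, is an
analytic field, and $p$ is admissible by lemma~\ref{adm}. Hence all types occur.
\hfill$\Box$

\medskip
For a constant field one may take $r=0$. Types V--IX then disappear,
$\kappa=\pm1$, and after a boost in IV one has the four canonical forms
of~\cite{HRST,SRT2}.

We next ask what is lost by allowing poles in the frame. Let $d=1$ and
$\sigma=s$, so that $A=K$. From each class of theorem~\ref{main} choose one
canonical form $C$, regarded as an analytic field on a fixed Minkowski space
with a constant unit timelike vector ${\bf t}$. For an analytic unit field
${\bf u}(s)$ orthogonal to ${\bf t}$, put
${\bf n}_\pm=({\bf t}\pm{\bf u})/\sqrt2$. For an integer $k\geq0$ let
$L=L(k,{\bf u})$ be the singular boost which sends ${\bf n}_\pm$ to
$s^{\mp k}{\bf n}_\pm$ and fixes the vectors orthogonal to both.

\begin{theorem}\label{regular}
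Let $d=1$. Up to analytic Lorentz transformations, the analytic fields with
canonical form $C$ are exactly the tensors $C(L\,\cdot,L\,\cdot)$ for which
\begin{equation}\label{cong}
C({\bf n}_+,{\bf n}_+)\equiv0\pmod{s^{2k}}\,,\qquad
C({\bf n}_+,{\bf w})\equiv0\pmod{s^{k}}
\end{equation}
for all analytic ${\bf w}$ orthogonal to ${\bf t}$ and ${\bf u}$. The class of
such a tensor depends only on $k$ and on ${\bf u}$ modulo $s^k$. Two boosts
$L,L'$ give the same class if and only if $g(L{\bf t},ZL'{\bf t})$ has no pole
for some meromorphic Lorentz transformation $Z$ preserving $C$.

If $\chi$ has no repeated factor, these $Z$ are just the changes of sign of the
primary components, and $s^{2k}$ divides $\Delta$. In this case $C$, $k$ and
${\bf u}$ modulo $s^k$ form a complete set of invariants, up to the action of
this finite group.
\end{theorem}

\noindent{\bf Proof}\ \
The entries of a real Lorentz matrix $\Lambda$ are bounded by
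$|g({\bf t},\Lambda{\bf t})|$. So a meromorphic Lorentz transformation is
analytic exactly when this one function has no pole.

We claim that every meromorphic $\Lambda$ equals $L(k,{\bf u})R$ with $R$
analytic, where $k$ and ${\bf u}$ modulo $s^k$ are unique. This is a form of the
Cartan decomposition~\cite{BT}, and we verify it directly. Let $k$ be the order
of the pole of $\rho_0=-g({\bf t},\Lambda{\bf t})$. If $k=0$ take $R=\Lambda$.
Otherwise put $\rho=\rho_0(1-\rho_0^{-2})^{1/2}\in K$. Then
\[
\Lambda{\bf t}=\rho_0{\bf t}+\rho{\bf u}
=\frac{(\rho_0+\rho)\,{\bf n}_++(\rho_0+\rho)^{-1}\,{\bf n}_-}{\sqrt2}\,,
\]
where ${\bf u}$ is a unit vector orthogonal to ${\bf t}$, hence bounded and
analytic. As $\rho_0+\rho$ has a pole of order $k$, the vector
$L^{-1}\Lambda{\bf t}$ is analytic, and so is $R=L^{-1}\Lambda$. For uniqueness
one computes
\[
-8\,g(L{\bf t},L'{\bf t})=(s^{k+k'}+s^{-k-k'})\,|{\bf u}-{\bf u}'|^2
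+(s^{k-k'}+s^{k'-k})\,|{\bf u}+{\bf u}'|^2 .
\]
Both terms are non-negative for $s>0$. They are both bounded if and only if
$k=k'$ and ${\bf u}\equiv{\bf u}'$ modulo $s^k$. This proves the claim.

By theorem~\ref{main}, a field with canonical form $C$ is given in a regular
frame by $C(\Lambda\,\cdot,\Lambda\,\cdot)$, and the factor $R$ is a change of
regular frame. In a regular frame ${\bf n}_+,{\bf n}_-,{\bf w}_i$ the only
components of $C(L\,\cdot,L\,\cdot)$ which can have poles are
$s^{-2k}C({\bf n}_+,{\bf n}_+)$ and $s^{-k}C({\bf n}_+,{\bf w}_i)$. This gives
(\ref{cong}). The tensors defined by $L$ and $L'$ are related by an analytic $R$
exactly when $Z=LRL'^{-1}$ preserves $C$. Equivalently, $L^{-1}ZL'$ is analytic
for some $Z$ preserving $C$, which is the stated criterion.

Suppose that $\chi$ has no repeated factor. A transformation $Z$ preserving $C$
commutes with $C$, so it is a polynomial in $C$ and is self-adjoint. Being an
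isometry it satisfies $Z^2=1$, and so equals $\pm1$ on each primary component.
Lastly put $\lambda=-C({\bf n}_+,{\bf n}_-)$. In the symmetric matrix of
$C-\lambda g$, the row and the column of ${\bf n}_+$ are divisible by $s^k$ and
their common entry by $s^{2k}$. Hence $s^{2k}$ divides $\chi(\lambda)$. Modulo
$s^k$, the operator $C$ acts as $\lambda$ both on ${\bf n}_+$ and on the
quotient by ${\bf n}_+^\perp$, so $s^k$ divides $\chi'(\lambda)$. The
discriminant of $\chi$ lies in the ideal generated by $\chi(\lambda)$ and
$\chi'(\lambda)^2$, and is therefore divisible by $s^{2k}$. \hfill$\Box$

\section{Further Results and Concluding Remarks}

Several consequences of the classification are gathered in our last theorem.

\begin{theorem}
Let $g$ have Lorentz signature, and in parts 1 and 2 let $p$ be admissible.
\begin{enumerate}
\item Off $\Sigma$, and up to degeneracies, types {\rm V} and {\rm VIII} have
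Segre type $\{1,1\cdots1\}$ where $\varepsilon>0$ and $\{z\,\bar z1\cdots1\}$
where $\varepsilon<0$. Types {\rm VI} and {\rm IX} have Segre type
$\{z\,\bar z1\cdots1\}$ throughout. Type {\rm VII} has Segre type
$\{1,1\cdots1\}$ throughout, but its timelike eigenvalue is $\alpha_-$ where
$\varepsilon>0$ and $\alpha_+$ where $\varepsilon<0$.
\item At most four eigenvalues fail to be analytic, and they involve only square
roots or cube roots of monomials. All eigenvalues are real near $p$ if and only
if the type is {\rm I}, {\rm II}, {\rm III} or {\rm VII}.
\item For $d=1$ and every $n$ there are fields of type {\rm I} which admit no
splitting into two non-zero orthogonal invariant analytic subbundles. They
include a family with $n-2$ parameters whose members have the same canonical
form but are pairwise inequivalent in regular frames.
\item Let $g$ and $T$ be merely $C^\infty$ along a curve, and let the
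discriminant of $\chi$ vanish to finite order at $s=0$. Then $T$ takes one of
the nine forms, with $C^\infty$ coefficients, in a frame which becomes
$C^\infty$ when multiplied by a power of $s$.
\item For $n\geq4$ every analytic field with $d=1$ is, near $s=0$, the Ricci
tensor of an analytic $n$-dimensional space-time along a timelike geodesic. In
particular all nine types occur for Ricci tensors.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof}\ \
Apart from the $\lambda_i$, the eigenvalues are $\alpha\pm\sqrt{\kappa\gamma}$
in IV and V, and $\alpha+\zeta\beta\theta+\zeta^2\gamma\theta'$ with $\zeta^3=1$
in VI. In VII--IX they are $\alpha_+\pm\delta_+\sqrt{2\varepsilon}$ and
$\alpha_-\pm\delta_-\sqrt{-2\varepsilon}$, a block of rank one contributing just
$\alpha_+$ or $\alpha_-$. Distinct branches do not meet off $\Sigma$, because
$\Delta$ is a unit of $A$. Together with
$g({\bf f}^\pm,{\bf f}^\pm)=\pm2\varepsilon$ this gives parts 1 and~2.

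For part~3 take $C_{ab}=s^2\sum_{j=1}^{n-1}j\,w_{ja}w_{jb}$ and $k=1$, and let
${\bf u}$ be a constant unit vector with positive components. Conditions
(\ref{cong}) hold. The transformations preserving $C$ are the $\pm Z$, where $Z$
fixes ${\bf t}$ and reverses some of the ${\bf w}_j$, and
$ZL(1,{\bf u})=L(1,Z{\bf u})Z$. So different ${\bf u}$ give inequivalent fields.
A splitting would provide an analytic reflection $R\neq\pm1$ preserving the
field, and then $LRL^{-1}=\pm Z$. Uniqueness of the decomposition $\Lambda=LR$
forces $Z{\bf u}={\bf u}$. Hence $Z=1$ and $R=\pm1$, a contradiction.

For part~4 use a smooth orthonormal frame. Write $T(s)=T_0(s)+s^jY(s)$, where
$T_0$ is the Taylor polynomial of degree $j$, $Y$ is smooth with $Y(0)=0$, and
$j$ exceeds the order of the discriminant. Regard $T_0(s)+s^jY$ as an analytic
field in the independent variables $s$ and $Y_{ab}=Y_{ba}$. Near the origin its
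discriminant is a power of $s$ times a non-vanishing function. By part~4 of
lemma~\ref{adm} the origin is admissible with $\sigma=s$. Apply
theorem~\ref{main} and substitute $Y=Y(s)$.

For part~5 consider the metric $\eta_{ab}+H_{ab}(s)\sum_i(x^i)^2$ in coordinates
$s,x^1,\dots,x^{n-1}$. Its Christoffel symbols vanish on the axis $x^i=0$, which
is thus a timelike geodesic. On this axis
\begin{gather*}
R_{00}=-(n-1)H_{00}\,,\qquad R_{0i}=-(n-2)H_{0i}\,,\\
R_{ij}=-(n-3)H_{ij}-\delta_{ij}\Bigl(\sum_kH_{kk}-H_{00}\Bigr).
\end{gather*}
For $n\geq4$ these equations can be solved for $H_{ab}$, whatever $R_{ab}(s)$
is. \hfill$\Box$

\medskip
We close with the limits of these results. Part~3 shows that poles in the frame
cannot be avoided, and that without them there is no reduction to four
dimensions. The blow-ups in lemma~\ref{adm} cannot be avoided either, even for a
definite metric: the matrix $(s_is_j)_{i,j=1,2}$ has no continuous eigenframe at
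the origin~\cite{KP}. We have classified fields in regular frames only along
curves, and smooth fields only under the hypothesis of part~4. The
corresponding problems for $d\geq2$ are not settled here.

\end{document}
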